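\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\bc}{\textsc{Basic-Counting}}
\newcommand{\bs}{\textsc{Basic-Summing}}
\title{The Optimal Space for Summing over Sliding Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the memory needed to estimate the sum of the last $W$ elements of a stream over $\{0,1,\ldots,R\}$ within an additive error of $RW\eps$. The order of magnitude is known, but the leading constant was open for $\eps=\Omega(1/\log W)$ and for $\eps=\Theta(1/W)$. First, we show that the optimum is $\frac1{2\eps}+2\log W\pm O(\log\frac1\eps)$ bits when $\eps\ge W^{-1/2}$ is bounded below a threshold $\eps^*\in[\frac18,\frac16]$. This doubles the coefficient of $\log W$ in the best previous lower bound. Next, we show that the threshold is sharp: for every fixed $\eps\in(\eps^*,\frac12)$, the optimum drops to $\log W+O(1)$ bits. Finally, for $\eps=\Theta(1/W)$ we identify the optimal number of bits per element with a continuous covering rate, and evaluate it at infinitely many new points. Together, these results give the optimal memory up to a factor of $1+o(1)$ for every $R$ and every $\eps<\frac12$ bounded away from $\eps^*$ and $\frac12$.
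\end{abstract}

\section{Introduction}

\subsubsection*{Background}
In the \bs{} problem~\cite{DGIM}, integers from $\{0,1,\ldots,R\}$ arrive one at a time, and an algorithm must keep an estimate of the sum of the last $W$ of them. The case $R=1$ is called \bc{}. Ben Basat, Einziger, Friedman and Kassner~\cite{BEFK16} studied these problems with an additive error of $RW\eps$. For \bc{} with $\eps\le\frac14$, they gave an algorithm that uses $\frac1{2\eps}+2\log W+O(1)$ bits, and a lower bound within a factor of $3+o(1)$ of it.\footnote{Logarithms are to base 2, and asymptotic notation refers to $W\to\infty$.} The journal version~\cite{BEFK19} narrowed the gap. For $\eps=\Omega(1/\log W)$ it leaves the optimum between
\[
(1-o(1))\Big(\frac1{2\eps}+\log W\Big)\qquad\text{and}\qquad(1+o(1))\Big(\frac1{2\eps}+2\log W\Big).
\]
The two $\log W$ terms of the algorithm pay for two exact counters, one for time and one for ones that have not yet been recorded. Since the answer is only approximate, it is natural to ask whether both are needed. A second gap occurs at $\eps=\Theta(1/W)$, where the error is comparable to a single element and rounding affects the leading constant.

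\subsubsection*{Our Contributions}
We close both gaps. Let $\B$ be the optimal number of bits, and let $D=\floor{2RW\eps}+1$ be the number of integers that a single answer can approximate. Our main result, Theorem~\ref{thm:main}, gives a constant $\eps^*\in[\frac18,\frac16]$ and a continuous function $h$ such that, uniformly in $R$,
\[
\B=\begin{cases}
(1+o(1))\big(W\,h(R/D)+2\log W\big)&\text{for }0\le\eps\le\eps_0,\text{ where }\eps_0<\eps^*\text{ is fixed},\\
\log W+O(1)&\text{for fixed }\eps\in(\eps^*,\frac12).
\end{cases}
\]

Our first contribution is a lower bound showing that both counters are needed, on top of the bits that describe the window. For \bc{} with $k=W/D\ge5$, the optimal number of memory states lies between $2^{k-7}(D/k)^2$ and $2^{k+2}D^2$. Thus the method of~\cite{BEFK16} is optimal up to an \emph{additive} $2\log k+9$ bits.

Our second contribution is the threshold $\eps^*$. Above it, a new algorithm replaces the two counters by one, which measures the deviation of the stream from a predicted slope. Below it, every algorithm needs $\Omega(W^2)$ states. The proof shows that any algorithm with fewer states can be converted into a one-counter algorithm with almost the same error.

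Our third contribution is the function $h$, the rate at which unit cubes cover sequences with bounded increments. It satisfies $h(\rho)\sim\rho$ as $\rho\to0$ and $h(\rho)\sim\log\rho$ as $\rho\to\infty$. At half-integers we prove that $h(m+\frac12)=\frac12\log((m+1)(m+2))$. Table~\ref{tab} compares our bounds with the earlier ones.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}\hline
Range & Previous lower bound & Previous upper bound & Optimum\\\hline
$\eps^*<\eps\le\frac14$, fixed & $\log W$ & $2\log W$ & $\log W$\\\hline
$0<\eps<\eps^*$, fixed & $\log W$ & $2\log W$ & $2\log W$\\\hline
$\eps=o(1)$, $\eps=\Omega(1/\log W)$ & $\frac1{2\eps}+\log W$ & $\frac1{2\eps}+2\log W$ & $\frac1{2\eps}+2\log W$\\\hline
$\eps=\frac1{3W}$, $R\to\infty$ & $W$ & $W\log\frac52$ & $W\log\sqrt6$\\\hline
\end{tabular}
\caption{Memory in bits, up to a factor of $1+o(1)$. Previous bounds are from~\cite{BEFK16,BEFK19}.}\label{tab}
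\end{table}

\section{Related Work}
Datar et al.~\cite{DGIM} introduced these problems with multiplicative error, and Gibbons and Tirthapura~\cite{GT} obtained constant worst-case update time. Additive error was treated in~\cite{BEFK16,BEFK19}, and was extended to window lengths chosen at query time in~\cite{BB17,BJSU}. In terms of $\rho=R/D$, the bounds of~\cite{BB17} match when $\rho$ tends to $0$ or $\infty$, or when $\rho$ or $1/\rho$ is an integer. The abstract of~\cite{BEFK19} states matching bounds of $W\log\floor{\frac1{2W\eps}+1}$ for $\eps\le\frac1{2W}$. The last row of Table~\ref{tab} shows that this statement needs a restriction, such as $\eps=o(1/W)$. Our block constructions build on those of~\cite{BEFK16}, which are discrete relatives of the Kolmogorov--Tikhomirov covering of Lipschitz functions~\cite{KT}.

Ajtai et al.~\cite{ABJ} and Wang~\cite{Wang} proved lower bounds for deterministic approximate counting without a window, by labeling each state with the range of counts that reach it. Wang's potential argument tracks the points that are not lower corners of such labels. Lemma~\ref{lem:corner} below is a version of this idea for automata that may have cycles. We combine it with a packing of the window, and also use it to extract an algorithm.

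Ganardi, Hucke and Lohrey~\cite{GHL} showed that a randomized sliding window algorithm can be derandomized with no increase in space if, on every stream, all of its answers are correct with probability at least a constant greater than $\frac12$. This is the Monte Carlo model of~\cite{BEFK16}. All our lower bounds therefore hold for worst-case space in that model too.

\section{Basic-Counting Problem}

\begin{definition}
An \emph{algorithm} is a deterministic finite automaton over $\{0,\ldots,R\}$ with a real output at each state. It is \emph{correct} if its output is always within $RW\eps$ of the sum of the last $W$ elements. Streams are regarded as preceded by zeros, and all states are assumed reachable.
\end{definition}

As in~\cite{BEFK16}, there is no free clock. Correct outputs exist exactly when the window sums of the streams reaching any one state lie among $D=\floor{2RW\eps}+1$ consecutive integers. Let $N(W,R,D)$ be the least number of states for which this is possible, so that $\B=\log N(W,R,D)$. We abbreviate $N(W,1,D)$ to $N(W,D)$ and put $k=RW/D$. It suffices to design algorithms that are correct once $W$ elements have arrived, since we can start them in the state reached after $W$ zeros.

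Write $q\cdot w$ for the state reached from $q$ on reading $w$, and $\sigma_j(z)$ for the sum of the last $j$ elements of a stream $z$. Let $L_q(j)$ and $U_q(j)$ be the least and greatest values of $\sigma_j$ over the streams that reach $q$. Appending $W-j$ zeros shows that a correct algorithm satisfies
\begin{equation}\label{eq:width}
U_q(j)-L_q(j)\le D-1\qquad(0\le j\le W).
\end{equation}
In this section $R=1$ unless stated otherwise.

\subsection{Lower Bound}
For a state $r$ reachable from $q$ and a letter $a\in\{0,1\}$, let $c_a(r)$ be the least number of occurrences of $a$ in a word leading from $q$ to $r$. We call $r$ \emph{$P$-near} $q$ if $c_0(r)\le P$ and $c_1(r)\le P$. The two minima may be attained by different words.

\begin{lemma}\label{lem:corner}
Let $P\ge0$ be an integer. If fewer than $(P+1)^2$ states are $P$-near $q$, then there is an infinite word $y$ such that $q\cdot y'$ is $P$-near $q$ for every prefix $y'$ of $y$.
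\end{lemma}
\begin{proof}
Some $p\in\{0,\ldots,P\}^2$ differs from $c(r)=(c_0(r),c_1(r))$ for every $r$. We build $y$ while keeping $c(r)\le p$ coordinatewise for the current state $r$. This holds initially, as $c(q)=(0,0)$. If $c(r)\le p$, then $c_a(r)<p_a$ for some letter $a$. Reading $a$ raises $c_a$ by at most one and does not raise $c_{1-a}$, so $c(r\cdot a)\le p$.
\end{proof}

We say that $q$ \emph{covers $z$ with error $e$} if $L_q(j)-e\le\sigma_j(z)\le U_q(j)+e$ for all $j\le W$. A stream that reaches $q$ is covered with error $0$.

\begin{lemma}\label{lem:cover}
Suppose that a state $q$ of a correct algorithm covers $z$ with error $e$.
\begin{enumerate}
\item[(a)] For every word $w$, the state $q\cdot w$ covers $zw$ with error $e$.
\item[(b)] Every state that is $P$-near $q$ covers $z$ with error $e+P$.
\item[(c)] If $q$ also covers $z'$ with error $e'$, then $|\sigma_j(z)-\sigma_j(z')|\le D-1+e+e'$ for all $j\le W$.
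\end{enumerate}
\end{lemma}
\begin{proof}
For $j\le|w|$, all streams ending in $w$ have the same $\sigma_j$. For $j>|w|$, we have $U_{q\cdot w}(j)\ge\sigma_{|w|}(w)+U_q(j-|w|)$, and the reverse inequality for $L$. This gives (a).

For (b), write the near state as $r=q\cdot u$, where $u$ has at most $P$ zeros. Appending a one never lowers $\sigma_j$, and appending a zero lowers it by at most one. By (a), $\sigma_j(z)\le\sigma_j(zu)+P\le U_r(j)+e+P$. A word with at most $P$ ones gives the lower estimate in the same way. Part (c) follows from~\eqref{eq:width}.
\end{proof}

We now show that each of exponentially many windows has its own set of $(P+1)^2$ near states.

\begin{theorem}\label{thm:lb}
If $P\ge0$ is an integer and $W\ge4(D+P)$, then
\[
N(W,D)\ge(P+1)^2\,2^n,\qquad\text{where }n=\floor{\frac{W-4(D+P)}{D+2P}}.
\]
\end{theorem}
\begin{proof}
Put $G=D+P$ and $\ell=D+2P$. For $b\in\{0,1\}^n$, let $q_b$ be the state reached by
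\[
z_b=b_1^{\ell}\,b_2^{\ell}\cdots b_n^{\ell}\;1^{2G}\,0^{2G}.
\]
Suppose that fewer than $(P+1)^2$ states are $P$-near $q_b$. Take $y$ from Lemma~\ref{lem:corner}, and let $y'$ be its shortest prefix containing $G$ copies of one letter. Then $|y'|<2G$. The state $q_b\cdot y'$ covers $z_by'$ with error $0$ and $z_b$ with error $P$. By Lemma~\ref{lem:cover}(c),
\[
|\sigma_j(z_by')-\sigma_j(z_b)|\le G-1\qquad(j\le W).
\]
If $y'$ has $G$ ones, this fails for $j=2G$, as $\sigma_j(z_by')\ge G$ and $\sigma_j(z_b)=0$. If $y'$ has $G$ zeros, it fails for $j=|y'|+2G\le W$, as $\sigma_j(z_by')=|y'|-G$ and $\sigma_j(z_b)=|y'|$. Hence at least $(P+1)^2$ states are $P$-near $q_b$.

Next, suppose that a state is $P$-near both $q_b$ and $q_{b'}$, with $b\ne b'$. It covers both $z_b$ and $z_{b'}$ with error $P$, so $|\sigma_j(z_b)-\sigma_j(z_{b'})|\le\ell-1$ for all $j\le W$. But the suffixes that start with the last block in which $b$ and $b'$ differ have length at most $W$, and their sums differ by $\ell$. The $2^n$ sets of near states are therefore disjoint.
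\end{proof}

\begin{corollary}\label{cor:lb}
If $k=W/D\ge5$, then $N(W,D)\ge2^{k-7}(D/k)^2$. For every fixed $\eps<\frac18$, \bc{} requires $\Omega(W^2)$ states.
\end{corollary}
\begin{proof}
Take $P=\floor{D/k}$. Then $4(D+P)\le W$, and $n>\frac{k}{1+2/k}-5\ge k-7$. For the second claim, take $P=\floor{W/4}-D=\Omega(W)$.
\end{proof}

\subsection{Upper Bound}
The next bound is obtained by the algorithm of~\cite{BEFK16}. We include the short proof because we need it without divisibility assumptions.

\begin{theorem}\label{thm:ub}
$N(W,D)\le2^{\ceil{W/D}+1}D^2\le2^{k+2}D^2$.
\end{theorem}
\begin{proof}
We may assume $D\le W$, since otherwise one state suffices. Let $S_t$ count the ones up to time $t$. Define $F_t=D\floor{S_t/D}$ at multiples of $D$, and interpolate linearly. On each block of length $D$, the function $F$ has slope $0$ or $1$, so $S-F$ is monotone there. Hence $0\le S_t-F_t\le D-1$ for all $t$.

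At time $t$, store $m=t\bmod D$, the remainder $S_t-F_{t-m}\in\{0,\ldots,2D-2\}$, and the slopes of the last $\ceil{W/D}$ completed blocks. These can be updated online. They determine $S_t-F_{t-W}$, which exceeds the window sum by an integer between $0$ and $D-1$.
\end{proof}

\subsection{Counting with Large Error}
To save a counter, we predict a slope and record only when the stream drifts too far above or below it. The algorithm then loses track of how long the prediction held. The following definition measures the resulting uncertainty.

\begin{definition}
A \emph{guide of order $n$} is a finite automaton over $\{0,1\}$ in which each state $q$ has a rational \emph{slope} $\alpha(q)\in[0,1]$. An \emph{expansion at $q$} is a path $q_0,\ldots,q_s=q$ with $s\ge0$, reading bits $x_1,\ldots,x_s$, together with reals $t_0,\ldots,t_s\ge0$ such that $s+\sum_it_i=n$. Its \emph{value} is $\sum_ix_i+\sum_it_i\alpha(q_i)$.

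The \emph{width} of the guide is $1/n$ times the largest difference between the values of two expansions at the same state. Let $V_n$ be the infimum of the widths of guides of order $n$, and put
\[
\eps^*=\tfrac12\sup_nV_n.
\]
\end{definition}

Algorithm~\ref{alg} combines a guide with one counter. We analyze it for every $R$.

\begin{algorithm}[t]
\caption{Summing with one counter, given a guide of order $n$}\label{alg}
\begin{algorithmic}[1]
\State Initialization: $g=W/n$, $c=0$, and $q$ is any state of the guide.
\Function{Add}{$x$}
\State $c\gets c+\floor{nx/R}/n-\alpha(q)$
\If{$c>(1-\alpha(q))g$} $q\gets q\cdot1$, $c\gets0$
\ElsIf{$c<-\alpha(q)g$} $q\gets q\cdot0$, $c\gets0$
\EndIf
\EndFunction
\Function{Query}{}
\State \Return $Rg$ times the midpoint of the range of values of expansions at $q$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:guide}
Given a fixed guide of order $n$ and width $V$, Algorithm~\ref{alg} has $O(W)$ states, uniformly in $R$, and error at most $RW\big(\frac V2+\frac4n+\frac{n+1}W\big)$.
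\end{lemma}
\begin{proof}
The counter lies in $[-g,g]$ and has a fixed denominator, so there are $O(W)$ states. Replace each element $x$ by $\floor{nx/R}/n\in[0,1]$. This changes the window sum, divided by $R$, by at most $g$.

Call the stretch between two resets of $c$ a \emph{phase}. Any $\ell$ consecutive elements of a phase with slope $\alpha$ sum to within $g+1$ of $\alpha\ell$. If a completed phase has length $\ell$ and feeds the bit $x$ to the guide, then $\ell>g$, and its sum is within $1$ of $gx+(\ell-g)\alpha$.

We turn the window into an expansion at the current state. A completed phase of length $\ell$ inside the window gives one step, with $t_i=(\ell-g)/g$. There are at most $n$ of these, each contributing error at most $1$. The $\ell$ elements of the current phase that lie in the window give $t_s=\ell/g$, with error at most $g$. Finally, a completed phase may be cut by the start of the window, leaving $\ell$ elements inside. If $\ell\ge g$, treat them as a completed phase, with error at most $2g+1$. Otherwise add $\ell/g$ to $t_0$, with error at most $g$.

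The rounded window sum is thus within $3g+n+1$ of $g$ times the value of an expansion. That value is within $nV/2$ of the midpoint.
\end{proof}

Conversely, every algorithm with few states yields a guide.

\begin{lemma}\label{lem:extract}
For every $n$ and $\gamma>0$ there is $\delta>0$ such that, for all $W$ and $D$, the inequality $N(W,D)\le\delta W^2$ implies $V_n\le D/W+\gamma$.
\end{lemma}
The proof applies Lemma~\ref{lem:corner} repeatedly and appears in Appendix~\ref{app:extract}. We next give an explicit guide, based on a moving average.

\begin{lemma}\label{lem:third}
$V_n\le\frac13$ for every $n$.
\end{lemma}
\begin{proof}
Let the state be the last $2n$ bits $x_{-n+1},\ldots,x_n$, and let its slope be the average of the last $n$. The state determines $\alpha_t=\frac1n\sum_{t-n<u\le t}x_u$ for $0\le t\le n$. The value of an expansion with $n-a$ steps is a convex combination of the numbers $\sum_{u>a}x_u+a\alpha_t$ with $a\le t\le n$.

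Compare two such numbers, with parameters $(a,t)$ and $(a',t')$, where $a\le a'$. Their difference is $\sum_u\phi(u)x_u$, where
\[
\phi=\mathbf1_{(a,a']}+\tfrac an\mathbf1_I-\tfrac{a'}n\mathbf1_{I'},\qquad I=(t-n,t],\quad I'=(t'-n,t'].
\]
Since $\phi$ sums to zero, the absolute difference is at most the sum of the positive part $\phi_+$. The inclusions $(0,a]\subseteq I$ and $(0,a']\subseteq I'$ give
\[
\phi_+\le\big(1-\tfrac{a'}n\big)\mathbf1_{(a,a']}+\tfrac an\mathbf1_{I\setminus(0,a]}.
\]
With $(d_1,d_2,d_3)=(a,\,a'-a,\,n-a')$, the right side sums to $(d_1d_2+d_2d_3+d_3d_1)/n$. This is at most $n/3$, because $d_1+d_2+d_3=n$.
\end{proof}

\begin{theorem}\label{thm:threshold}
We have $\frac18\le\eps^*\le\frac16$. The optimal number of states for \bc{} is $\Theta(W^2)$ for every fixed $\eps\in(0,\eps^*)$, and $\Theta(W)$ for every fixed $\eps\in(\eps^*,\frac12)$. The $O(W)$ bound holds uniformly in $R$.
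\end{theorem}
\begin{proof}
If $\eps<\eps^*$, choose $n$ with $V_n>2\eps$, and put $\gamma=(V_n-2\eps)/2$. Since $D/W\to2\eps$, Lemma~\ref{lem:extract} gives $N(W,D)>\delta W^2$ for large $W$. Theorem~\ref{thm:ub} gives the matching upper bound.

If $\eps>\eps^*$, choose $n$ and a guide with $V/2+4/n<\eps$, and apply Lemma~\ref{lem:guide}. The linear lower bound is the pumping argument of~\cite{BEFK16}. If $1^s$ and $1^t$ reach the same state, with $s<t$, then so do arbitrarily long runs of ones, and hence $s\ge W-D+1$. There are therefore at least $W-D+1\ge(1-2\eps)W$ states.

The $O(W)$ bound and Corollary~\ref{cor:lb} force $\eps^*\ge\frac18$. Lemma~\ref{lem:third} gives $\eps^*\le\frac16$.
\end{proof}

\section{Basic-Summing Problem}
We now allow any $R$. Put $\rho=R/D$, so that $k=\rho W$.

\subsection{Lower Bound}
\begin{theorem}\label{thm:sumlb}
\bs{} needs at least as many states as \bc{} with the same $W$ and $\eps$. Moreover, $k_1=W/\ceil{D/R}$ satisfies $k/(1+\rho)\le k_1\le k$, and if $k_1\ge5$ then
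\[
\B\ge k_1+2\log W-4\log k_1-7.
\]
\end{theorem}
\begin{proof}
As in~\cite{BEFK16}, restrict the stream to the letters $0$ and $R$. Any $D$ consecutive integers contain at most $\ceil{D/R}=\floor{2W\eps}+1$ multiples of $R$, so $N(W,R,D)\ge N(W,\ceil{D/R})$. Now apply Corollary~\ref{cor:lb}. The bounds on $k_1$ follow from $1/\rho\le\ceil{D/R}\le1/\rho+1$.
\end{proof}

\subsection{Upper Bound}
Following~\cite{BEFK16}, we remove the dependence on $R$ by rounding. For any $\lambda>0$ with $\lambda D\ge W$,
\begin{equation}\label{eq:round}
N(W,R,D)\le N\big(W,\floor{\lambda R},\floor{\lambda D}-W+1\big).
\end{equation}
Indeed, replace each $x$ by $\floor{\lambda x}$. If the new window sum is known to lie in $[a,a+\floor{\lambda D}-W]$, then $\lambda$ times the old sum lies in $[a,a+\lambda D)$. This leaves at most $D$ consecutive integers for the old sum.

\begin{theorem}\label{thm:sumub}
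If $k\ge1$, then $\B\le k+2\log W+2\log(k+2)+3$.
\end{theorem}
\begin{proof}
Apply~\eqref{eq:round} with $\lambda=M/R$, where $M=\ceil{k^2+k}$. The new tolerance $D'=\floor{MW/k}-W+1$ satisfies $W(M-k)/k\le D'\le(k+2)W$. Write each rounded element $x\in\{0,\ldots,M\}$ as $1^x0^{M-x}$, and count ones in a window of length $MW$. Since
\[
\frac{MW}{D'}\le k+\frac{k^2}{M-k}\le k+1,
\]
Theorem~\ref{thm:ub} gives at most $2^{k+3}(k+2)^2W^2$ states.
\end{proof}

\subsection{Summing with Small Error}
The last two theorems do not match when $\rho$ stays away from zero. In that range the answer is a covering rate. All cubes below are axis-parallel.

\begin{definition}
Let $K_n(\rho)$ be the set of $(s_1,\ldots,s_n)\in\mathbb R^n$ with $0\le s_i-s_{i-1}\le\rho$ for $1\le i\le n$, where $s_0=0$. Define $K_n^+(\rho)$ in the same way, but allow any $s_0\in[0,1]$. Let $A_n(\rho)$ be the least number of closed unit cubes that cover $K_n(\rho)$, and $C_n(\rho)$ the least number of open unit cubes that cover $K_n^+(\rho)$.
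\end{definition}

\begin{lemma}\label{lem:h}
For every $\rho>0$, the sequences $\frac1n\log A_n(\rho)$ and $\frac1n\log C_n(\rho)$ have a common limit $h(\rho)$. The function $h$ is nondecreasing and continuous. For integers $m\ge1$,
\[
h(1/m)=1/m,\qquad h(m)=\log(m+1),\qquad h(m+\tfrac12)=\tfrac12\log\big((m+1)(m+2)\big).
\]
\end{lemma}
The proof is in Appendix~\ref{app:h}. The next lemma relates these covers to memory.

\begin{lemma}\label{lem:block}
For integers $1\le n\le W$ and $M\ge2$, and $\rho'=\rho M/(M-1)$,
\[
\log A_W(\rho)\le\B\le\ceil{W/n}\log C_n(\rho')+O\big(n\log((2+\rho)MW)\big).
\]
\end{lemma}
\begin{proof}
Let $s\in K_W(\rho)$. The integers $\floor{Ds_j}$ have increments in $\{0,\ldots,R\}$, so they are the sums $\sigma_j(z)$ of some stream $z$. If $z$ reaches $q$, then~\eqref{eq:width} gives $L_q(j)\le Ds_j<L_q(j)+D$ for every $j$. One unit cube per state thus covers $K_W(\rho)$.

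For the upper bound, apply~\eqref{eq:round} with $\lambda=MW/D$. The new parameters $R'=\floor{\rho MW}$ and $D'=MW-W+1$ satisfy $R'/D'\le\rho'$. Scale an optimal open cover of $K_n^+(\rho')$ by $D'$. The integer points of each scaled cube lie in a box $l+\{0,\ldots,D'-1\}^n$ with $l\in\mathbb Z^n$.

Let $S_t$ be the prefix sums of the rounded stream, and split time into blocks of length $n$. We define integers $F_t$ with $0\le S_t-F_t\le D'-1$, starting from $F_0=0$. When the block following time $t$ is complete, the vector $(S_{t+i}-F_t)_{i=1}^n$ lies in one of the boxes. We use its corner $l$ to set $F_{t+i}=F_t+l_i$.

Store the indices of the last $\ceil{W/n}$ boxes, the value of $S-F$ at the last block boundary, and the unfinished block. At any time $t\ge W$ these determine $S_t-F_{t-W}$, and hence confine the rounded window sum to $D'$ consecutive integers.
\end{proof}

We can now combine all ranges.

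\begin{theorem}\label{thm:main}
Fix $\eps_0<\eps^*$. The following hold as $W\to\infty$, uniformly in $R\ge1$.
\begin{enumerate}
\item[(a)] Uniformly for $0\le\eps\le\eps_0$, we have $\B=(1+o(1))\big(W\,h(R/D)+2\log W\big)$.
\item[(b)] Uniformly for $W^{-1/2}\le\eps\le\eps_0$, we have $\B=\frac1{2\eps}+2\log W\pm O(\log\frac1\eps)$.
\item[(c)] For every fixed $\eps\in(\eps^*,\frac12)$, we have $\B=\log W+O(1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (c) follows from Theorems~\ref{thm:threshold} and~\ref{thm:sumlb}. Applied at $\eps_0$, the same theorems show that
\begin{equation}\label{eq:two}
\B\ge2\log W-O(1)\qquad\text{whenever }\eps\le\eps_0.
\end{equation}
In (b), we have $\frac1{2\eps}-\frac14\le k_1\le k\le\frac1{2\eps}$. The upper bound is Theorem~\ref{thm:sumub}. The lower bound is Theorem~\ref{thm:sumlb} if $k_1\ge5$, and~\eqref{eq:two} otherwise.

For (a), it suffices to consider sequences of parameters along which $\rho$ has a limit in $[0,\infty]$.
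\begin{description}
\item[$\rho\to0$:] By Lemma~\ref{lem:h}, $Wh(\rho)=(1+o(1))k$. Passing to a subsequence, either $k$ is bounded or $k\to\infty$. In the first case, use~\eqref{eq:two} and Theorem~\ref{thm:sumub}. In the second, use Theorems~\ref{thm:sumlb} and~\ref{thm:sumub}, noting that $k_1=(1-o(1))k$ and $\log k=o(k)$.
\item[$\rho\to\rho_0\in(0,\infty)$:] Fix $\rho_1<\rho_0<\rho_2$, an integer $n$, and an integer $M$ with $\rho_0M/(M-1)<\rho_2$. Lemma~\ref{lem:block} gives
\[
h(\rho_1)-o(1)\le\B/W\le\tfrac1n\log C_n(\rho_2)+o(1).
\]
Let $n\to\infty$, and then let $\rho_1,\rho_2\to\rho_0$. By continuity, $\B/W\to h(\rho_0)$.
\item[$\rho\to\infty$:] Here $h(\rho)=\log\rho+O(1)$. Sequences with even integer increments show that $A_W(\rho)\ge(\rho/2)^W$. Also $C_1(2\rho)\le2\rho+2$. Lemma~\ref{lem:block} with $n=1$ and $M=2$ gives $\B=(1+o(1))W\log\rho$.\qedhere
\end{description}
\end{proof}

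\section{Discussion}
We have determined the leading term of the memory needed for additive summing over a sliding window, away from $\eps=\eps^*$ and $\eps=\frac12$. In particular, the second counter of~\cite{BEFK16} is necessary below $\eps^*$ and unnecessary above it.

Three finer questions remain open. First, our bounds on $N(W,D)$ differ by a factor of $O(k^2)$. We expect that $N(W,D)=\Theta(2^kD^2)$ for all $k\ge5$, but have not proved it. Second, we have characterized $\eps^*$ and placed it in $[\frac18,\frac16]$, but we know neither its exact value nor the memory needed at $\eps=\eps^*$. Third, $h$ is defined by a limit, and we have closed forms only at the points listed in Lemma~\ref{lem:h}.

\begin{thebibliography}{99}
\bibitem{ABJ} M.~Ajtai, V.~Braverman, T.~S.~Jayram, S.~Silwal, A.~Sun, D.~P.~Woodruff, S.~Zhou. The white-box adversarial data stream model. PODS 2022.
\bibitem{BB17} R.~Ben Basat. Succinct approximate rank queries. arXiv:1704.07710, 2017.
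\bibitem{BEFK16} R.~Ben Basat, G.~Einziger, R.~Friedman, Y.~Kassner. Efficient summing over sliding windows. SWAT 2016. arXiv:1604.02450.
\bibitem{BEFK19} R.~Ben Basat, G.~Einziger, R.~Friedman, Y.~Kassner. Succinct summing over sliding windows. Algorithmica 81(5), 2072--2091, 2019.
\bibitem{BJSU} R.~Ben Basat, S.~Jo, S.~R.~Satti, S.~Ugare. Approximate query processing over static sets and sliding windows. ISAAC 2018. arXiv:1809.05419.
\bibitem{DGIM} M.~Datar, A.~Gionis, P.~Indyk, R.~Motwani. Maintaining stream statistics over sliding windows. SIAM J. Comput. 31(6), 1794--1813, 2002.
\bibitem{GHL} M.~Ganardi, D.~Hucke, M.~Lohrey. Randomized sliding window algorithms for regular languages. ICALP 2018. arXiv:1802.07600.
\bibitem{GT} P.~B.~Gibbons, S.~Tirthapura. Distributed streams algorithms for sliding windows. SPAA 2002, 63--72.
\bibitem{HW} D.~Haussler, E.~Welzl. $\eps$-nets and simplex range queries. Discrete Comput. Geom. 2, 127--151, 1987.
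\bibitem{KT} A.~N.~Kolmogorov, V.~M.~Tikhomirov. $\eps$-entropy and $\eps$-capacity of sets in function spaces. Uspekhi Mat. Nauk 14(2), 3--86, 1959.
\bibitem{Wang} Y.~Wang. Tight streaming lower bounds for deterministic approximate counting. arXiv:2406.12149, 2024.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:extract}}\label{app:extract}
\begin{proof}
Since $V_n\le1$, we may assume $D\le W$. Let $M\ge n$ be a large integer and put $\delta=M^{-10}$. Take a correct algorithm with at most $\delta W^2$ states; its existence implies $W\ge M^5$. Set
\[
P=\floor{W/M^5},\qquad m=\ceil{W/M^2}\le2W/M^2,\qquad g=\floor{W/n}.
\]
There are fewer than $(P+1)^2$ states in total. By Lemma~\ref{lem:corner}, each state $r$ has a word $y$ of length $m$ such that $r\cdot y$ is $P$-near $r$. By Lemma~\ref{lem:cover}, if $r$ covers $z$ with error $e$, then $r\cdot y$ covers \emph{both} $z$ and $zy$ with error $e+P$.

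Starting from a state $q$, apply this step $M^3$ times, and call the resulting state $q^+$. If $q$ covers $z$ with error $e$, then $q^+$ covers $z$ followed by any subsequence of these $M^3$ words, with error $e+W/M^2$. At least $M^2$ of the words have their density of ones in a common interval $[\frac aM,\frac{a+1}M]$, where $a\in\{0,\ldots,M-1\}$. Define $\alpha(q)=a/M$.

For a real $\tau\in[0,W]$, let $Y(q,\tau)$ be the concatenation of the first $\floor{\tau/m}$ words of this class. Its length lies in $(\tau-m,\tau]$, and its number of ones lies in $[\alpha(q)\tau-m,\ \alpha(q)\tau+\tau/M]$.

The guide has the same states as the algorithm, with these slopes. On the bit $x$, it moves from $q$ to $q^+\cdot x^g$. Given an expansion at $q$ of value $v$, choose a stream $z$ that reaches $q_0$ in the algorithm, and form
\[
Z=z\;Y(q_0,gt_0)\;x_1^g\;Y(q_1,gt_1)\cdots x_s^g\;Y(q_s,gt_s).
\]
By induction along the path, $q^+$ covers $Z$ with error $(n+1)W/M^2$. The part of $Z$ after $z$ has length between $ng-(n+1)m$ and $ng$. Therefore
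\[
|\sigma_{ng}(Z)-gv|\le W/M+(n+1)m.
\]
Both errors are $O(W/M)$, with an absolute constant, because $M\ge n$. By Lemma~\ref{lem:cover}(c), two expansions at $q$ have values differing by at most $(D+O(W/M))/g$. As $ng\ge W-n\ge W(1-M^{-4})$, the guide has width at most $D/W+O(1/M)$. A large enough $M$ completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:h}}\label{app:h}
\begin{proof}
\emph{The limit.} Once the first $n$ coordinates are placed in a unit cube, $s_n$ is confined to a unit interval. The remaining coordinates then lie in a translate of $K_{n'}^+$. Hence $C_{n+n'}\le C_nC_{n'}$, and $\frac1n\log C_n$ converges to its infimum $h(\rho)$, which is nondecreasing in $\rho$. With $r=\ceil{2/\rho}$, we claim that
\[
A_n\le C_n\le(n+1)A_{n+r}.
\]
The first inequality is immediate. For the second, project an optimal closed cover of $K_{n+r}$ onto the last $n$ coordinates. Every starting value in $[0,2]$ can be reached in $r$ steps. So the projected cubes cover $s+\theta\mathbf1$ for all $s\in K_n^+$ and $\theta\in[0,1]$, where $\mathbf1=(1,\ldots,1)$.

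Let $E$ be the finite set of endpoints of the sides of these cubes. Choose $\theta_0,\ldots,\theta_n\in[0,1]$ with $\theta_a-\theta_b\notin E-E$ for $a\ne b$. For each coordinate $i$, at most one $a$ has $s_i+\theta_a\in E$. Thus some $s+\theta_a\mathbf1$ lies in the interior of a cube. Translating the interiors by each $-\theta_a\mathbf1$ proves the claim, and so $\frac1n\log A_n\to h(\rho)$.

\smallskip\noindent\emph{Right continuity.} An open cover of the compact set $K_n^+(\rho)$ also covers $K_n^+(\rho+\eta)$ for small $\eta>0$. Hence $\lim_{\eta\downarrow0}h(\rho+\eta)\le\frac1n\log C_n(\rho)$ for every $n$.

\smallskip\noindent\emph{Left continuity.} We first show that, with an absolute constant,
\begin{equation}\label{eq:uniform}
A_n(\rho)=O\big(n^2(h(\rho)+1)\,2^{nh(\rho)}\big).
\end{equation}
By compactness of the set of relevant cube centers, some finite $X\subseteq K_n$ needs $A_n$ closed cubes. Let $\tau$ be its fractional covering number. By linear programming duality, some probability measure on $X$ gives every closed unit cube mass at most $1/\tau$. Concatenate the increments of $j$ independent samples. Conditioning on one block at a time shows that every closed unit cube in $\mathbb R^{jn}$ has mass at most $\tau^{-j}$. Thus $A_{jn}\ge\tau^j$, and $\tau\le2^{nh(\rho)}$.

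Normalizing an optimal fractional cover gives a probability measure on cube centers. Under it, the unit cube centered at each $x\in X$ has mass at least $1/\tau$. We use the net theorem of~\cite{HW}: for a set family of VC-dimension $d$ and a finitely supported probability measure, some $O(d\tau\log(2d\tau))$ points meet every set of mass at least $1/\tau$. Boxes in $\mathbb R^n$ have VC-dimension $2n$. The resulting points are the centers of a cover of $X$, which proves~\eqref{eq:uniform}.

Now let $h_0=\lim_{\rho'\uparrow\rho}h(\rho')$ and fix $n$. By~\eqref{eq:uniform}, each $K_n(\rho')$ with $\rho'<\rho$ is covered by $O(n^2(h_0+1)2^{nh_0})$ closed cubes. Along a subsequence $\rho'\uparrow\rho$, these covers converge to a cover of $K_n(\rho)$. Letting $n\to\infty$ gives $h(\rho)\le h_0$.

\smallskip\noindent\emph{Exact values.} Suppose that $T$ half-open cubes $\prod_{i\le n}[l_i,l_i+1)$ cover all admissible sequences with $s_0\in[0,1)$. Suppose also that their corners $l$ lie in $K_n$ and are pairwise at sup-distance at least $1$. Concatenating cubes gives $A_{jn}\le T^j$, and concatenating corners gives $C_{jn}\ge T^j$. Hence $h(\rho)=\frac1n\log T$. We give such a family in each case.
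\begin{description}
\item[$\rho=m$:] Take $n=1$ and the corners $0,1,\ldots,m$.
\item[$\rho=1/m$:] Take $n=m$ and the corners $(0,\ldots,0)$ and $(\frac1m,\frac2m,\ldots,1)$. The first cube contains the sequences with $s_m<1$. If $s_m\ge1$, then $i/m\le s_i<1+i/m$ for all $i$, so the second contains the rest.
\item[$\rho=m+\frac12$:] Take $n=2$, and let $j=\floor{s_2}\in\{0,\ldots,2m+1\}$. If $j\le m$, then $s_1\in[0,j+1)$, and we use the corners $(i,j)$ for $0\le i\le j$. If $j>m$, then $s_1\in[j-\rho,1+\rho)$, and we use the corners $(j-\rho+i,\,j)$ for $0\le i\le2m+1-j$. All these corners lie in $K_2$ and are pairwise at distance at least $1$. Their number is $2(1+2+\cdots+(m+1))=(m+1)(m+2)$.\qedhere
\end{description}
\end{proof}

\end{document}
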